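\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage{enumerate}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Axial Symmetry of Open Elastic Membranes]{Axial Symmetry of Open Elastic Membranes with Prescribed Area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimize the Helfrich energy, coupled to the length and the bending energy of a free boundary curve, among all immersed discs of given area. We assume that the moduli satisfy $-a<b\leq 0$ and that the area lies in an explicit range, the one in which the boundary is under tension. We prove that a smooth minimizer exists and that every minimizer is an embedded surface of revolution. For non zero spontaneous curvature, its mean curvature is not constant. In this range, this establishes the area constrained form of a conjecture of Palmer and P\'ampano.

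The proof rests on a symmetrization for the Helfrich energy. It also gives a sharp isoperimetric inequality for discs in terms of their Willmore energy.
\\

\noindent K{\tiny EY} W{\tiny ORDS}.\, Helfrich energy, open membranes, symmetrization, isoperimetric inequality.

\noindent MSC C{\tiny LASSIFICATION} (2020).\, 49Q10, 53A05, 49K15.
\end{abstract}

\maketitle

\section{Introduction}

A fluid membrane with an exposed edge can keep the curvature it prefers, or it can bend further in order to shorten the edge. This competition, first analyzed by Helfrich \cite{H2}, governs the closing of bilayer patches into vesicles and the formation of cup shaped vesicles \cite{USTH}. Since a bilayer is practically inextensible, it takes place at fixed area.

When the edge also resists bending, the energy of the membrane $\Sigma$ is the \emph{Euler-Helfrich energy} of Palmer and P\'ampano \cite{PP},
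\begin{equation}\label{EH}
E[\Sigma]:=\int_\Sigma\left(a\left[H+c_o\right]^2+bK\right)d\Sigma+\oint_{\partial\Sigma}\left(\alpha\kappa^2+\beta\right)ds\,.
\end{equation}
Here $H$ and $K$ are the mean and Gaussian curvatures and $\kappa$ is the curvature of the edge. The constants are the bending rigidity $a>0$, the saddle-splay modulus $b$, the spontaneous curvature $c_o$, the flexural rigidity $\alpha\geq 0$ and the line tension $\beta>0$. The classical model of an open membrane is the case $\alpha=0$.

The shapes of open membranes are usually computed by assuming that they are spherical caps (\cite{BR}, \cite{H2}) or, at least, surfaces of revolution (\cite{PP2}, \cite{TO}, \cite{USTH}). To our knowledge, axial symmetry has only been justified when the minimizer turns out to have constant mean curvature, as in \cite{PP}. The usual tools do not apply: the equilibrium equation has order four, reflecting half of a surface creates a crease, and the boundary is an unknown space curve. The existence theory in \cite{DPR}, \cite{Ei} and \cite{S} concerns prescribed boundaries, allows branch points and does not describe the shape of the minimizer.

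For discs with $c_o>0$, $b\neq 0$ and $\lvert b\rvert\leq2\sqrt{\alpha\beta}$, Palmer and P\'ampano conjectured that the infimum of $E$ is attained by an axially symmetric surface whose mean curvature is not constant (Conjecture 4.1 of \cite{PP}). They imposed no constraint on the area and left the constrained problem for later work. In this paper we treat the constrained problem.

We assume $-a<b\leq 0$. Apart from the endpoint $b=-a$, this is the whole range in which $aH^2+bK$ is a non negative form in the principal curvatures. The surface then prefers to be part of a sphere of curvature $c_*:=ac_o/(a+b)$. Our second assumption is that the cap of area $A$ in this sphere exists and has a longer boundary than the relaxed edge, that is,
\begin{equation}\label{range}
A\left(4\pi-c_*^2A\right)>4\pi^2\alpha/\beta\,.
\end{equation}
For $c_o=0$ this says $A>\pi\alpha/\beta$, which is no restriction when $\alpha=0$.

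Under these assumptions, we prove that every minimizer of $E$ among immersed discs of area $A$ is an embedded surface of revolution, and that a smooth minimizer exists if $\alpha>0$ (Theorem \ref{main}). For $c_o\neq 0$ its mean curvature is not constant. This follows from the same statements for the surface energy alone, with both the area and the boundary length prescribed (Theorem \ref{fixed}). No smallness of the energy is assumed, and the minimizers include almost closed vesicles. As a further consequence, every immersed disc with area $A$ and boundary length $L$ satisfies
$$L^2\geq A\left(4\pi-\frac{8}{j_o^2}\int_\Sigma H^2\,d\Sigma\right),$$
where $j_o$ is the first positive zero of the Bessel function $J_0$, and the constant is sharp (Theorem \ref{iso}). We make no claim about the unconstrained conjecture, about $b>0$, about other topological types, or about uniqueness of the minimizer.

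The proof slices the surface along the level curves of the Newtonian potential of $K$. The use of this potential for intrinsic isoperimetric inequalities goes back to Huber \cite{Hu}, and the level set technique is that of Bandle \cite{B} and Talenti \cite{T}. We also apply the isoperimetric inequality of the sphere to the Gauss image of each slice. That way of bounding a bending energy was used by Olbermann \cite{O} and by Kupferman, Maor and Padilla-Garza \cite{KMP}. Together, the two inequalities turn any disc into a competitor for a one dimensional control problem. Most competitors for that problem do not describe surfaces of revolution, and the main step is to show that the optimal ones do.

\section{Euler-Helfrich Energy with Prescribed Area}

By a \emph{disc} we mean an immersion $X:\Sigma\rightarrow{\bf R}^3$ of the closed disc which is smooth up to the boundary, together with a unit normal $\nu$. The induced metric is $g$ and the length of the boundary is $\mathcal{L}[\partial\Sigma]$. We keep the sign convention of \cite{PP}, so that a sphere with its outward normal has $H<0$. Since $\nu$ can be reversed, we may take $c_o\geq 0$.

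Let a curve on $\Sigma$ have unit tangent $T$, normal curvature $\kappa_n$ and geodesic torsion $\tau_g$. Along it,
\begin{equation}\label{Kcurve}
\lVert d\nu(T)\rVert^2=\kappa_n^2+\tau_g^2\,,\qquad K=2H\kappa_n-\lVert d\nu(T)\rVert^2\,.
\end{equation}

From now on, we fix $a>0$, $-a<b\leq 0$, $c_o\geq 0$ and an area $A>0$ with $c_*^2A<4\pi$. Note that $c_*\geq c_o$. We denote the surface part of \eqref{EH} by $\mathcal{B}[\Sigma]$. Completing the square, for a disc of area $A$ we have
\begin{equation}\label{square}
\mathcal{B}[\Sigma]=\int_\Sigma\left((a+b)\left[H+c_*\right]^2-b\left[H^2-K\right]\right)d\Sigma+\mathcal{B}_*\geq\mathcal{B}_*\,,
\end{equation}
where $\mathcal{B}_*:=b\,c_oc_*A$.

Define $L_*>0$ by $L_*^2:=A(4\pi-c_*^2A)$. For $0<L\leq L_*$, let $\Sigma_L$ be the spherical cap (or planar disc) of area $A$ and boundary length $L$. Its mean curvature is $-h_L$, where $h_L\geq 0$ and $h_L^2=(4\pi A-L^2)/A^2$. Thus $h_L\geq c_*$, with equality only for $L=L_*$, and
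\begin{equation}\label{cap}
\mathcal{B}[\Sigma_L]=\mathcal{B}_*+(a+b)A\left(h_L-c_*\right)^2.
\end{equation}
Our first goal is to find the discs which realize
$$e(L):=\inf\left\{\mathcal{B}[\Sigma]\,:\,\Sigma\ \text{is a disc of area}\ A,\ \mathcal{L}[\partial\Sigma]\leq L\right\}.$$
Clearly $e(L_*)=\mathcal{B}_*$. In Sections 3 and 4 we fix $L\in(0,L_*)$ and use the constants
$$M:=\frac{A}{2\pi}\,,\qquad q_L:=\frac{L^2}{8\pi^2}=M-\frac{h_L^2M^2}{2}\,,\qquad\delta:=\frac{2q_L}{M}\,,\qquad\gamma:=e^{-16/\delta}\,.$$

\section{Reduction to a One Dimensional Problem}

A \emph{profile} is a pair of bounded measurable functions $h\geq c_o$ and $u\geq 0$ on $[0,M]$ such that
$$x(t):=\int_0^t\left(2hu-u^2\right)dt\geq 0$$
for all $t$. Its energy is
\begin{eqnarray*}
\mathcal{F}&:=&a\int_0^M\left(h-c_o\right)^2dt+b\,x(M)\\
&=&\int_0^M\left((a+b)\left[h-c_*\right]^2-b\left[h-u\right]^2\right)dt+\frac{\mathcal{B}_*}{2\pi}\,.
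\end{eqnarray*}

Suppose that $2\pi\mathcal{F}\leq\mathcal{B}[\Sigma_L]$. By \eqref{cap}, the $L^2$ norm of $h-c_*$ is at most $(h_L-c_*)\sqrt{M}$. Using also $x'\leq h^2$ and $x(M)\geq 0$, we get
\begin{equation}\label{apriori}
x\leq\int_0^Mh^2\,dt\leq h_L^2M=2-\delta\,,\qquad\int_0^Mu^2\,dt\leq 4\int_0^Mh^2\,dt\leq 8\,.
\end{equation}
We can then define a function $q$ by
\begin{equation}\label{q}
q'=1-\mu(x,q,u)\,,\quad q(0)=0\,,\qquad\mu(x,q,u):=\min\left\{x\,,\frac{2qu^2}{2-x}\right\}.
\end{equation}
By \eqref{apriori}, the integral of $2u^2/(2-x)$ is at most $16/\delta$, so
\begin{equation}\label{qbound}
\gamma\,t\leq q(t)\leq t\,.
\end{equation}
We call the profile \emph{admissible} if $2\pi\mathcal{F}\leq\mathcal{B}[\Sigma_L]$ and $q(M)\leq q_L$. The constant profile $h=u=h_L$ is admissible, since it has $x=h_L^2t$ and $q=t-h_L^2t^2/2$.

On a surface of revolution, $2\pi t$ and $2\pi x$ will be the area and the total curvature inside a parallel, $\sqrt{2q}$ will be its radius, and $u$ will be the absolute value of its normal curvature.

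We will repeatedly use the following \emph{comparison principle}. If $\widetilde q$ is absolutely continuous, $\widetilde q(0)=0$ and $\widetilde q\,'\geq 1-\mu(x,\widetilde q,u)$ almost everywhere, then $\widetilde q\geq q$. Moreover, $\widetilde q(M)=q(M)$ only if $\widetilde q\equiv q$. Indeed, $(\widetilde q-q)'$ is a bounded multiple of $\widetilde q-q$ plus a non negative function.

\begin{prop}\label{slice}
Let $\Sigma$ be a disc of area $A$ with $\mathcal{L}[\partial\Sigma]\leq L$ and $\mathcal{B}[\Sigma]\leq\mathcal{B}[\Sigma_L]$. Then there is an admissible profile with $2\pi\mathcal{F}\leq\mathcal{B}[\Sigma]$.
\end{prop}
{\it Proof.\:} Let $v$ solve $\Delta v=-K$ on $\Sigma$ with $v=0$ on $\partial\Sigma$. Then $g_o:=e^{-2v}g$ is a flat metric which agrees with $g$ on the boundary.

Let $R$ be the set of regular values of $v$ in $(0,\max v)$. It is open and, by Sard's Theorem, has full measure. For $y\in R$, put $\Omega_y:=\{v>y\}$ and $C_y:=\{v=y\}$. Let $\ell$ be the length of $C_y$, let $2\pi\,t(y)$ be the area of $\Omega_y$, and define
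$$G:=\int_{\Omega_y}K\,d\Sigma=\oint_{C_y}\lVert\nabla v\rVert\,ds>0\,,\qquad V:=\oint_{C_y}\frac{ds}{\lVert\nabla v\rVert}\,.$$
Since $dt/dy=-V/(2\pi)$, the decreasing function $t(y)$ is a diffeomorphism from $R$ onto an open set $I\subset(0,M)$. For a function $f$ on $\Sigma$ and $t=t(y)\in I$, we write
$$\langle f\rangle(t):=\frac{1}{V}\oint_{C_y}\frac{f}{\lVert\nabla v\rVert}\,ds\,.$$
For $t\notin I$, we let $\langle f\rangle(t)$ be the mean of $f$ over $Z:=\Sigma\setminus v^{-1}(R)$, or zero if $Z$ is a null set. By the coarea formula, $\int_\Sigma f\,d\Sigma=2\pi\int_0^M\langle f\rangle\,dt$.

With $T$ the unit tangent of $C_y$, define
$$h:=\max\left\{c_o\,,\langle H^2\rangle^{1/2}\right\},\qquad u:=\begin{cases}\langle\lVert d\nu(T)\rVert^2\rangle^{1/2}&\text{on}\ I\,,\\ h&\text{off}\ I\,.\end{cases}$$
On $I$, equation \eqref{Kcurve} and the Cauchy-Schwarz inequality give
\begin{equation}\label{Kav}
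\langle K\rangle=2\langle H\kappa_n\rangle-u^2\leq 2hu-u^2=x'\,.
\end{equation}
Off $I$, we have $\langle K\rangle\leq h^2=x'$. Hence $\int_\Sigma K\,d\Sigma\leq 2\pi x(M)$.

At almost every point of $Z\cap\{v>0\}$ we have $\nabla v=0$, and therefore also $K=-\Delta v=0$. Since $x'\geq 0$ off $I$, it follows that
\begin{equation}\label{Gx}
0<G=2\pi\int_{I\cap(0,t)}\langle K\rangle\,dt\leq 2\pi x(t)\,,\qquad t\in I\,.
\end{equation}
So $x$ is positive on $I$ and non decreasing on every interval disjoint from $I$. Thus $x\geq 0$ and $(h,u)$ is a profile.

The function $\Phi(\zeta):=(\sqrt{\zeta}-c_o)_+^2$ is convex and $\Phi(H^2)\leq(H+c_o)^2$. By Jensen's inequality, $(h-c_o)^2\leq\langle(H+c_o)^2\rangle$. As $b\leq 0$, we conclude that $2\pi\mathcal{F}\leq\mathcal{B}[\Sigma]$. In particular \eqref{apriori} holds, and $G<4\pi$.

It remains to estimate $q(M)$. Let $v^*$ be the decreasing rearrangement on $[0,M]$ of $\max\{v,0\}$, with respect to the measure $d\Sigma/(2\pi)$. On $I$ it is the inverse of $t(y)$. Thus the integral of $\lvert(v^*)'\rvert$ over $I$ equals $\max v$, which accounts for all the variation of $v^*$. It follows that $v^*$ is absolutely continuous, that $v^*(M)=0$, and that $(v^*)'=0$ almost everywhere off $I$. Put
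$$\widetilde q(t):=e^{2v^*(t)}\int_0^te^{-2v^*}dt\,.$$
Then $\widetilde q\,'=1-4\pi\widetilde q/V$ on $I$, and $\widetilde q\,'=1$ almost everywhere off $I$.

In the metric $g_o$, the domain $\Omega_y$ has area $2\pi e^{-2y}\widetilde q$ and perimeter $e^{-y}\ell$. The two isoperimetric inequalities of Appendix A, followed by the Cauchy-Schwarz inequality, give
\begin{eqnarray}
8\pi^2\widetilde q&\leq&\ell^2\ \leq\ G\,V\,,\label{iso1}\\
G\left(4\pi-G\right)&\leq&\left(\oint_{C_y}\lVert d\nu(T)\rVert\,ds\right)^2\ \leq\ G\,Vu^2\,.\label{iso2}
\end{eqnarray}
Combining these with \eqref{Gx}, we obtain on $I$
$$\frac{4\pi\widetilde q}{V}\leq\frac{G}{2\pi}\leq x\,,\qquad\frac{4\pi\widetilde q}{V}\leq\frac{4\pi\widetilde q\,u^2}{4\pi-G}\leq\frac{2\widetilde q\,u^2}{2-x}\,.$$
Therefore $\widetilde q\,'\geq 1-\mu(x,\widetilde q,u)$ almost everywhere, and $q\leq\widetilde q$. Finally, the isoperimetric inequality for $(\Sigma,g_o)$ yields
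\begin{equation}\label{iso3}
8\pi^2q(M)\leq 8\pi^2\widetilde q(M)\leq 4\pi\int_\Sigma e^{-2v}\,d\Sigma\leq\mathcal{L}[\partial\Sigma]^2\leq L^2\,,
\end{equation}
so the profile is admissible. {\bf q.e.d.}

\section{Optimal Profiles}

For an admissible profile and $t>0$, define
$$k:=\sqrt{\frac{x(2-x)}{2q}}\,.$$
Then $\mu=x$ wherever $u\geq k$, and $\mu=xu^2/k^2$ wherever $u<k$. The profiles which describe surfaces of revolution are those with $u=k$.

To gain compactness, we first bound $h$. For $N\geq h_L$, we say that a profile is \emph{$N$-optimal} if it minimizes $\mathcal{F}$ among admissible profiles with $h\leq N$. We note that no admissible profile has $h\equiv c_*$. Such a profile would satisfy $x\leq c_*^2t$, and hence $q(M)\geq M-c_*^2M^2/2>q_L$.

\begin{lemma}\label{exist}
There exists an $N$-optimal profile. Every $N$-optimal profile satisfies $q(M)=q_L$ and $x>0$ on $(0,M]$.
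\end{lemma}
{\it Proof.\:} Given an admissible profile with $h\leq N$, put $\widehat u:=h$ where $k\leq h$ and $\widehat u:=\min\{u,k\}$ where $k>h$. At the points where $\widehat u\neq u$, we have $\lvert\widehat u-h\rvert<\lvert u-h\rvert$ and $\widehat u\geq k$. Consequently, the profile $(h,\widehat u)$ satisfies $\widehat x\geq x$, its energy is not larger, and
\begin{equation}\label{adjust}
\mu(\widehat x,q,\widehat u)\geq\mu(x,q,\widehat u)\geq\mu(x,q,u)\,.
\end{equation}
By comparison, it is admissible. Since $k^2\leq x/q\leq N^2/\gamma$, we also have $\widehat u^2\leq N^2/\gamma$.

We may therefore take a uniformly bounded minimizing sequence. Along a subsequence, $(h_n^2,u_n^2)$ converges weakly to some $(h^2,u^2)$, while $x_n\rightarrow x_\infty$ and $q_n\rightarrow q_\infty$ uniformly. As functions of $(h^2,u^2)$, the expression $(h-c_o)^2$ is convex, while $2hu-u^2$ and $\mu$ are concave. Hence $0\leq x_\infty\leq x$, the energy of $(h,u)$ is at most the infimum, and $q_\infty'\geq 1-\mu(x,q_\infty,u)$. By comparison $q(M)\leq q_L$, so $(h,u)$ is $N$-optimal.

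Now let $(h,u)$ be any $N$-optimal profile. Since $h\not\equiv c_*$, we have $2\pi\mathcal{F}>\mathcal{B}_*$. By the convexity just noted, moving $(h^2,u^2)$ slightly along the segment to $(c_*^2,c_*^2)$ gives a profile with smaller energy. It would be admissible if $q(M)<q_L$. Thus $q(M)=q_L$.

Next, we claim that $\widehat u=u$ almost everywhere. At almost every point where $\widehat u\neq u$, we have $\widehat x>x$. At almost every such point we also have $\widehat u>0$, because $\widehat u=0\neq u$ forces $x=0$ and $x'<0$. If these points had positive measure, then \eqref{adjust} would be strict on a set of positive measure. The profile $(h,\widehat u)$ would be $N$-optimal with $\widehat q(M)<q_L$, which we have just excluded.

It follows that $x'\geq-k^2\geq-x/q$. Hence the zero set of $x$ is an interval $[0,t_o]$, and $t_o<M$ because $q(M)<M$. Suppose that $t_o>0$. On $(0,t_o)$ we have $u=h$ and $0=x'=h^2$, so $c_o=0$. For small $\epsilon>0$, let $t_1>t_o$ be the first time at which $x(t_1)=\epsilon^2t_1$, and replace $(h,u)$ by $(\epsilon,\epsilon)$ on $(0,t_1)$. This does not change $x$ on $[t_1,M]$. It does not increase the energy, since $\epsilon^2t_1=x(t_1)\leq\int_0^{t_1}h^2\,dt$. The new value of $q$ at $t_1$ is
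$$t_1-\frac{\epsilon^2t_1^2}{2}<t_1-\int_0^{t_1}x\,dt\leq q(t_1)\,.$$
Again we get an $N$-optimal profile with $q(M)<q_L$. Therefore $t_o=0$. {\bf q.e.d.}
\\

We call a profile \emph{optimal} if it minimizes $\mathcal{F}$ among all admissible profiles. The next result is the main step of the paper.

\begin{prop}\label{opt}
Optimal profiles exist, and they are bounded by a constant which is locally uniform in $L\in(0,L_*)$. Every optimal profile satisfies
$$u=k\,,\qquad h\leq k\,,\qquad q'=1-x\,,\qquad q(M)=q_L\,,$$
and $x>0$ on $(0,M]$. Moreover, there are absolutely continuous functions $\lambda>0$ and $\eta$ on $[0,M]$, with $\eta$ decreasing and $\eta(M)=-b$, such that
\begin{equation}\label{ode}
a\left(h-c_o\right)=\eta k\,,\qquad ah'=-\lambda k\,,\qquad q\lambda'=a\left(h-c_o\right)\left(k-h\right).
\end{equation}
\end{prop}
{\it Proof.\:} We study an $N$-optimal profile with $N$ large, and remove the bound at the end.

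\emph{Step 1. The multipliers.} Since $k>0$ on $(0,M]$, we can write $u=\sigma k$ and $\rho:=\min\{1,\sigma^2\}$. The equations become
$$x'=2h\sigma k-\sigma^2k^2\,,\qquad q'=1-x\rho\,,$$
with controls $(h,\sigma)\in[c_o,N]\times[0,\infty)$. They are smooth in the state $(x,q)\in(0,2)\times(0,\infty)$.

For each $\tau>0$, the profile is optimal on $[\tau,M]$ for its own initial state, so Pontryagin's principle applies there (see Appendix A). The adjoint equations are linear. Hence we may normalize the terminal values of the multipliers and let $\tau\rightarrow 0$ along a subsequence. We obtain a constant $\lambda_o\geq 0$ and functions $\eta$, $\lambda$ on $(0,M]$ with
$$\eta(M)=-b\lambda_o\,,\qquad\lambda(M)\geq 0\,,\qquad\lambda_o+\lambda(M)>0\,,$$
which have the following properties. For almost every $t$, the control minimizes
$$\mathcal{P}:=\lambda_oa\left(h-c_o\right)^2-\eta\left(2hu-u^2\right)+\lambda\left(1-x\rho\right),$$
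and the minimum value does not depend on $t$. Also, with $D:=\eta u(u-h)$,
\begin{equation}\label{adjoint}
\eta'=\partial_x\mathcal{P}=\frac{2(1-x)}{x(2-x)}\,D-\lambda\rho\,,\qquad\lambda'=-\partial_q\mathcal{P}=\frac{D}{q}\,.
\end{equation}
In what follows we discard the null set where these relations fail.

Minimality in $\sigma$ requires $\eta\geq 0$. We have $\sigma\partial_\sigma\mathcal{P}=2D-2\lambda x\rho$ for $\sigma<1$ and $\sigma\partial_\sigma\mathcal{P}=2D$ for $\sigma>1$. Hence
\begin{equation}\label{xi}
D=\xi\lambda x\rho\,,\qquad 0\leq\xi\leq 1\,,
\end{equation}
where $\xi=1$ if $\sigma<1$ and $\xi=0$ if $\sigma>1$. Then \eqref{adjoint} reads
\begin{equation}\label{adjoint2}
\eta'=-\lambda\rho\left(1-\xi+\frac{\xi x}{2-x}\right),\qquad\lambda'=\frac{\xi\mu}{q}\,\lambda\,.
\end{equation}
The integral of $\mu/q$ is at most $16/\delta$. So $\lambda$ is non decreasing with $\gamma\lambda(M)\leq\lambda\leq\lambda(M)$, and $\eta$ is Lipschitz and non increasing. Both extend to $t=0$.

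If $\lambda(M)=0$, then $\lambda\equiv 0$, $\lambda_o>0$ and $\eta\equiv-b\lambda_o$. Minimizing $\mathcal{P}$ then gives $h\equiv c_*$, which is impossible. Thus $\lambda>0$.

If $\eta$ vanished on an interval, minimality would give $\rho=1$ there, and then $\eta'<0$. Thus $\eta>0$ on $[0,M)$.

If $\lambda_o=0$, minimality gives first $u>0$ and then $h\equiv N$. This contradicts \eqref{apriori} once $N^2M>2$. We may therefore rescale so that $\lambda_o=1$. Minimality in $h$ now gives
\begin{equation}\label{hp}
h=\min\left\{N\,,c_o+p/a\right\},\qquad p:=\eta u\,.
\end{equation}

\emph{Step 2. We have $\sigma\leq 1$.} Write
$$\mathcal{P}=\left[a\left(h-c_o\right)^2-\eta h^2\right]+\eta\left(h-u\right)^2+\lambda\left(1-x\rho\right).$$
The bracket is a convex function of $h^2$. Its minimum point on $[c_o,N]$ is unique unless $c_o=0$ and $\eta=a$. Let $m(t)$ be the largest minimum point. Since $\eta$ is non increasing, so is $m$. We claim that
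$$\Lambda:=x(2-x)-2qm^2=2q\left(k^2-m^2\right)$$
is non negative on $(0,M)$.

Suppose that $\Lambda(t_2)<0$. As $m$ is non increasing and $k$ is continuous, $\Lambda$ is negative slightly to the left of any point where it is negative. Let $(t_1,t_2]$ be the largest interval of this form on which $\Lambda<0$. There $m>k$, so the choice $h=u=m$ minimizes all three terms of $\mathcal{P}$ at once, and the optimal control must do the same. In particular $\rho=1$, so $\eta$ is strictly decreasing, and hence $h=u=m$ almost everywhere. Then $[x(2-x)]'=2m^2q'$, and
$$d\Lambda=-2q\,d(m^2)\geq 0\,.$$
Thus $\Lambda\leq\Lambda(t_2)<0$ on $(t_1,t_2]$. If $t_1>0$, this gives $\Lambda(t_1)<0$, contrary to maximality. If $t_1=0$, it contradicts $\Lambda(t)\rightarrow 0$ as $t\rightarrow 0$. This proves that $m\leq k$.

Now suppose that $\sigma>1$ at some time. Then $D=0$, so $h=u$. Varying $h$ and $u$ together shows that $h$ is a local, hence global, minimum point of the bracket. This gives $u=h\leq m\leq k$, a contradiction.

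\emph{Step 3. We have $\sigma=1$.} By Step 2, $u^2=\rho k^2$. Using \eqref{adjoint} and $x'+2D/\eta=u^2$, we compute
\begin{equation}\label{mono}
\frac{(\eta k)'}{\eta k}=\frac{(1-x)u^2}{x(2-x)}-\frac{1-x\rho}{2q}-\frac{\lambda\rho}{\eta}=-\frac{1-\rho}{2q}-\frac{\lambda\rho}{\eta}<0\,.
\end{equation}
So the bounded function $\eta k$ is strictly decreasing and has a finite limit $p_o$ at $t=0$. It also follows that $(1-\rho)/q$ is integrable near $0$. Since $q\leq t$, there are times $t_n\rightarrow 0$ at which $\rho\rightarrow 1$, and hence $p\rightarrow p_o$.

With $h$ given by \eqref{hp}, let $\omega(p):=ph-a(h-c_o)^2$. This function equals $c_op$ for $p\leq a(N-c_o)$ and has slope $N$ afterwards, so it is continuous and non decreasing. By \eqref{xi}, the constant value of $\mathcal{P}$ is $\lambda-\omega(p)-(1-\xi)\lambda x\rho$. Evaluating it along $t_n$, we find
\begin{equation}\label{key}
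(1-\xi)\lambda x\rho=\left[\lambda-\lambda(0)\right]+\left[\omega(p_o)-\omega(p)\right].
\end{equation}
Both brackets are non negative, the second because $p\leq\eta k<p_o$.

Suppose that $\sigma(t_1)<1$. Then $\xi(t_1)=1$, so both brackets vanish at $t_1$. Thus $\lambda$ is constant on $(0,t_1)$, and $D=0$ there. If $\sigma(t)=1$ for some $t<t_1$, then $\xi(t)=0$ and $p(t)=(\eta k)(t)>p(t_1)$. The right hand side of \eqref{key} vanishes at $t$, while the left hand side is $\lambda x>0$. Therefore $\sigma<1$ on $(0,t_1)$. But then $0=D=\lambda x\rho$ gives $u=0$ on $(0,t_1)$, and $x(t_1)=0$. This contradicts Lemma \ref{exist}.

We conclude that $u=k$ and $q'=1-x$. From \eqref{xi} we get $h\leq k$, and from \eqref{mono} we get $p'=-\lambda k$.

\emph{Step 4. The bound $h\leq N$ is not active.} In this step, $C$ denotes positive constants which are independent of $N$ and locally uniform in $L$. By \eqref{hp}, $h$ is Lipschitz and non increasing. Hence \eqref{apriori} gives $h(t)^2\leq 2/t$.

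Put $d:=(M-q_L)/8$. Since $\int_0^Mx\,dt=8d$ and $x<2$, we have $x\geq 4d/M$ at some point of $[d,M-d]$. As $x'\geq-x/(\gamma d)$ on $[d,M]$, it follows that $x\geq 1/C$, and so $k\geq 1/C$, on $[M-d,M]$. For $N^2>2/(M-d)$, equation \eqref{hp} gives $p(M-d)\leq C$. Therefore
$$\gamma\lambda(M)\int_{M-d}^Mk\,dt\leq p(M-d)-p(M)\leq C\,,$$
so that $\lambda\leq C$.

Moreover, $k^2\leq x/q\leq h(0)^2/\gamma$, which gives $\lvert h'\rvert\leq Ch(0)$. Then $h\geq h(0)/2$ on an interval of length $1/C$. By \eqref{apriori}, $h\leq h(0)\leq C$, and so also $k\leq C$.

It follows that the minimum of $\mathcal{F}$ under the bound $h\leq N$ is independent of $N$, for large $N$. Since all profiles are bounded, the $N$-optimal ones are optimal. Conversely, an optimal profile is $N$-optimal for all large $N$. Equations \eqref{ode} now follow from \eqref{hp}, $p'=-\lambda k$ and \eqref{adjoint}. {\bf q.e.d.}
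\\

For an optimal profile, $x'=k(2h-k)$. Differentiating $2qk^2=x(2-x)$ then gives
\begin{equation}\label{codazzi}
qk'=(1-x)(h-k)\,,\qquad(qk)'=(1-x)h\,,\qquad\left(q\left[k-h\right]\right)'=-qh'\,.
\end{equation}

\begin{lemma}\label{surface}
For an optimal profile, the map
\begin{equation}\label{model}
X(t,\vartheta):=\left(\sqrt{2q(t)}\,e^{i\vartheta}\,,\,-\int_0^tk\,dt\right)
\end{equation}
parameterizes a smooth embedded disc with area $A$, boundary length $L$ and mean curvature $H=-h$. It satisfies $\mathcal{B}=2\pi\mathcal{F}$.
\end{lemma}
{\it Proof.\:} By $q'=1-x$ and \eqref{codazzi},
$$\frac{q}{t}=\int_0^1(1-x)(t\zeta)\,d\zeta\,,\qquad k=\frac{t}{q}\int_0^1\left[(1-x)h\right](t\zeta)\,d\zeta\,,$$
$$\frac{k-h}{q}=-\frac{t^2}{q^2}\int_0^1\zeta\left[\frac{q}{t}\,h'\right](t\zeta)\,d\zeta\,.$$
In particular, $x$, $q/t$, $k$, $h$ and $\lambda$ are continuous on $[0,M]$. If they are of class $\mathcal{C}^n$, then these formulas, \eqref{ode} and $x'=k(2h-k)$ show that they are of class $\mathcal{C}^{n+1}$. So they are smooth. Near $t=0$, the height in \eqref{model} is then a smooth function of $q$, and the surface is smooth at its pole. The height is strictly decreasing, so the surface is embedded.

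Write $r:=\sqrt{2q}$ and $x=1-\cos\theta$ with $0\leq\theta<\pi$. Then $r'=\cos\theta/r$ and $k=\sin\theta/r$, so the metric is $dt^2/r^2+r^2d\vartheta^2$. This gives the area and the boundary length. With the normal pointing upwards at the pole, the principal curvatures are $-k$ and $-r\theta'=-x'/k=-(2h-k)$. Thus $H=-h$ and $K=x'$, whence $\mathcal{B}=2\pi\mathcal{F}$. {\bf q.e.d.}

\section{Global Results for Topological Discs}

We begin with the problem in which the length of the boundary is prescribed.

\begin{theorem}\label{fixed}
Assume that $-a<b\leq 0$, $c_*^2A<4\pi$ and $0<L<L_*$. Among all immersed discs of area $A$ and boundary length at most $L$, the energy $\mathcal{B}$ attains its minimum. Every minimizer is congruent to a surface \eqref{model} generated by an optimal profile. In particular, it is an embedded surface of revolution bounded by a circle of length $L$, and $\lvert H\rvert$ decreases strictly from the pole to the boundary.
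\end{theorem}
{\it Proof.\:} By Proposition \ref{slice}, Proposition \ref{opt} and Lemma \ref{surface}, we have $e(L)=2\pi\min\mathcal{F}$, and this value is attained.

Let $\Sigma$ be any minimizer. We use the notation in the proof of Proposition \ref{slice}. The profile of $\Sigma$ is optimal, so $q(M)=q_L$ and equality holds throughout \eqref{iso3}. Hence $(\Sigma,g_o)$ is a round planar disc, and $\widetilde q\equiv q$.

Since $\widetilde q\,'=1-x<1$, the set $I$ has full measure and $Z$ is a null set. Also $4\pi q/V=x$ on $I$. This forces $G=2\pi x$ and equality in \eqref{iso1}. Differentiating $G=2\pi x$ gives equality in \eqref{Kav}. Since $u=k$, we have $Vu^2=4\pi-G$, which is equality in \eqref{iso2}. By continuity, these equalities hold for every $y\in R$.

The equality cases of the Cauchy-Schwarz inequality in \eqref{iso1} and \eqref{iso2} show that, on $C_y$,
\begin{equation}\label{eq1}
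\lVert\nabla v\rVert=\frac{x}{\sqrt{2q}}\,,\qquad\lVert d\nu(T)\rVert=k\,.
\end{equation}
As $h$ and $k$ are positive on $(0,M)$, equality in \eqref{Kav} then gives
\begin{equation}\label{eq2}
\tau_g=0\,,\qquad(\kappa_n,H)=\pm(k,h)\,.
\end{equation}

The function $v^*$ is continuous and strictly decreasing, and $\Sigma\setminus Z$ is dense. So $v\geq 0$, the variable $t$ is a continuous function of $v$, and the first equation in \eqref{eq1} holds on all of $\Sigma$. Thus, in the metric $g_o$, the length of the gradient of $v$ is a function of $v$ which is positive for $v<\max v$. In particular, $v$ vanishes only on the boundary, and it is a function of the $g_o$-distance to the boundary. Its level curves are therefore concentric circles in the round disc $(\Sigma,g_o)$, and its maximum is attained only at the center.

The circle with parameter $t$ encloses the area $2\pi t$ and has length $\ell=2\pi\sqrt{2q}$. Hence $g=dt^2/(2q)+2q\,d\vartheta^2$. By continuity, the sign in \eqref{eq2} is constant. Thus $\Sigma$ has the same first fundamental form as \eqref{model} and, up to sign, the same second fundamental form. By Bonnet's Theorem, the two surfaces are congruent. Finally, $h'<0$ for $t>0$ by \eqref{ode}. {\bf q.e.d.}
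\\

The function $e$ is lower semicontinuous on $(0,L_*]$. At $L_*$ this follows from \eqref{square}. If $L_n\rightarrow L<L_*$, the corresponding optimal profiles are uniformly bounded by Proposition \ref{opt}. The compactness argument in Lemma \ref{exist} then gives a profile which is admissible for $L$ and has $2\pi\mathcal{F}\leq\liminf e(L_n)$.

We can now let the boundary be free.

\begin{theorem}\label{main}
Assume that $-a<b\leq 0$, $c_o\geq 0$, $\alpha\geq 0$, $\beta>0$, and that $A>0$ satisfies \eqref{range}. Consider the energy $E$ among all immersed discs of area $A$. Then:
\begin{enumerate}[(i)]
\item The infimum equals the infimum among embedded axially symmetric discs.
\item If $\alpha>0$, the infimum is attained.
\item Every minimizer is embedded and axially symmetric. Either it is one of the surfaces of Theorem \ref{fixed}, and so has non constant mean curvature, or $c_o=0$ and it is a round planar disc.
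\end{enumerate}
\end{theorem}
{\it Proof.\:} Put $\Psi(L):=4\pi^2\alpha/L+\beta L$. By Fenchel's Theorem and the Cauchy-Schwarz inequality, a disc with boundary length $L$ satisfies $E\geq\mathcal{B}+\Psi(L)$, with equality when the boundary is a circle. Condition \eqref{range} says that $\Psi'>0$ on $[L_*,\infty)$. Hence, by \eqref{square}, a disc with $L>L_*$ has
$$E>\mathcal{B}_*+\Psi(L_*)=E[\Sigma_{L_*}]\,.$$
A disc with $L\leq L_*$ has $E\geq e(L)+\Psi(L)$. This value is attained by a surface of Theorem \ref{fixed} if $L<L_*$, and by $\Sigma_{L_*}$ if $L=L_*$. This proves (i).

If $\alpha>0$, the lower semicontinuous function $e+\Psi$ tends to infinity as $L\rightarrow 0$. So it has a minimum on $(0,L_*]$, which proves (ii).

A minimizer of $E$ with $L<L_*$ realizes $e(L)$, so Theorem \ref{fixed} applies to it. It remains to consider $L=L_*$. If $c_o>0$, then $h_L$ is a smooth function of $L$ near $L_*$. By \eqref{cap}, for $L$ slightly less than $L_*$,
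$$E[\Sigma_L]=\mathcal{B}_*+\Psi(L)+\mathcal{O}\left([L_*-L]^2\right)<\mathcal{B}_*+\Psi(L_*)\,.$$
So no minimizer has $L=L_*$. If $c_o=0$, a minimizer with $L=L_*$ has $\mathcal{B}=0$, and hence $H\equiv 0$. Then $K\leq 0$, and its potential satisfies $v\leq 0$. From
$$4\pi A\leq 4\pi\int_\Sigma e^{-2v}\,d\Sigma\leq L_*^2=4\pi A$$
we conclude that $v\equiv 0$, $K\equiv 0$, and $\Sigma$ is a round planar disc. {\bf q.e.d.}
\\

When $\alpha=0$, the proof shows that the infimum can fail to be attained only if it is approached as $L\rightarrow 0$, that is, by closing the membrane.

\begin{remark}
Some upper bound on the area is needed in (ii). Let $b=0$ and $0<c_o^2<\beta/\alpha$. Take a spherical cap with $H=-c_o$ bounded by a circle of radius $\sqrt{\alpha/\beta}$, and let $A$ be its area plus $4\pi/c_o^2$. If a sphere of radius $1/c_o$ is attached to the cap by a shrinking catenoidal neck, the energy approaches the lower bound $4\pi\sqrt{\alpha\beta}$. A disc attaining this bound would have $H\equiv-c_o$ and circular boundary. By \cite{Es} or \cite{MN} it would be a spherical cap, whose area is less than $A$.
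\end{remark}

\section{Global Results for Zero Spontaneous Curvature}

Let $J_0$ and $J_1$ be the Bessel functions of the first kind. For $-a<b\leq 0$, denote by $j$ the first positive root of
\begin{equation}\label{j}
a\,jJ_0(j)+2b\,J_1(j)=0\,.
\end{equation}
Then $0<j\leq j_o$, and $j=j_o$ when $b=0$.

\begin{theorem}\label{iso}
Every immersed disc with area $A$ and boundary length $L$ satisfies
$$\int_\Sigma\left(aH^2+bK\right)d\Sigma\geq\frac{aj^2}{8}\left(4\pi-\frac{L^2}{A}\right).$$
The constant $aj^2/8$ cannot be increased.
\end{theorem}
{\it Proof.\:} The left hand side is non negative, so we may assume that $L^2<4\pi A$. It is then enough to estimate $\mathcal{F}$ for an optimal profile with $c_o=0$. By \eqref{ode},
$$x'=k^2\left(\frac{2\eta}{a}-1\right)=h^2-(k-h)^2\,.$$
Since $\eta$ decreases, $x'$ is positive on an initial interval and non positive afterwards. We claim that $x'$ is non increasing on that interval. Where $x\leq 1$, the function $k$ is non increasing by \eqref{codazzi}, and we use the first expression. Where $x\geq 1$, the function $q$ is non increasing while $q(k-h)$ increases. So $k-h$ increases there, and we use the second expression.

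It follows that $w:=\sqrt{x/t}$ is non increasing. Equivalently, $x'\leq w^2$. Also $\int_0^tx\,dt\geq tx/2$, so that $2q\leq t(2-x)$ and $w\leq k$. Then $2h=k+x'/k\leq k+w$. The last two inequalities give $\lvert h-w\rvert\leq k-h$, and hence $x'\leq 2hw-w^2$. Consequently,
$$\left(\sqrt{tx}\right)'=\frac{w^2+x'}{2w}\leq h\,.$$
With $f(t):=\int_0^th\,dt$, we have proved that $x\leq f^2/t$.

The function $\phi(t):=\sqrt{t}\,J_1(j\sqrt{t/M})$ is positive on $(0,M]$ and solves $\phi''=-j^2\phi/(4Mt)$. By \eqref{j}, $\phi'(M)/\phi(M)=-b/(aM)$. Integrating by parts,
$$0\leq\int_0^M\left(f'-\frac{\phi'}{\phi}f\right)^2dt=\int_0^Mh^2\,dt+\frac{b\,f(M)^2}{aM}-\frac{j^2}{4M}\int_0^M\frac{f^2}{t}\,dt\,.$$
Since $b\leq 0$, we obtain
$$\mathcal{F}\geq a\int_0^Mh^2\,dt+\frac{b\,f(M)^2}{M}\geq\frac{aj^2}{4M}\int_0^Mx\,dt=\frac{aj^2}{4}\left(1-\frac{q_L}{M}\right).$$
Multiplying by $2\pi$ gives the inequality.

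For sharpness, consider the graphs $z=\epsilon J_0(jr)$ over the unit disc, and let $Q$ be the Dirichlet integral of $J_0(jr)$. They have $L=2\pi$ and $A=\pi+\epsilon^2Q/2+\mathcal{O}(\epsilon^4)$, and
$$\int_\Sigma\left(aH^2+bK\right)d\Sigma=\epsilon^2\left(\frac{aj^2Q}{4}+\frac{\pi j^2J_1(j)}{2}\left[a\,jJ_0(j)+2b\,J_1(j)\right]\right)+\mathcal{O}(\epsilon^4)\,.$$
By \eqref{j}, both sides of the inequality equal $aj^2Q\epsilon^2/4+\mathcal{O}(\epsilon^4)$. {\bf q.e.d.}
\\

For a sufficiently stiff edge, this gives the exact line tension at which the planar disc ceases to be the absolute minimizer.

\begin{cor}
Assume that $c_o=0$, $-a<b\leq 0$ and $A=\pi r_o^2$, where $r_o^2>\alpha/\beta$ and $aj^2r_o\leq 4\alpha$. The round planar disc minimizes $E$ among immersed discs of area $A$ if and only if
$$\beta\leq\frac{\alpha}{r_o^2}+\frac{aj^2}{2r_o}\,.$$
For larger $\beta$, the minimizers are non planar surfaces of revolution.
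\end{cor}
{\it Proof.\:} As in Theorem \ref{main}, we only need to consider $L\leq 2\pi r_o$. By Theorem \ref{iso},
$$E\geq\Psi_o(L):=\Psi(L)+\frac{aj^2}{8}\left(4\pi-\frac{L^2}{A}\right),$$
and $\Psi_o(2\pi r_o)$ is the energy of the planar disc. Since $aj^2r_o\leq 4\alpha$, the function $\Psi_o$ is convex on $(0,2\pi r_o]$. The condition on $\beta$ is $\Psi_o'(2\pi r_o)\leq 0$, so it is sufficient. If it fails, the graphs in the previous proof, rescaled to have area $A$, satisfy $E=\Psi_o(L)+o(2\pi r_o-L)<\Psi_o(2\pi r_o)$ for small $\epsilon$. The last statement then follows from Theorem \ref{main}. {\bf q.e.d.}

\section*{Appendix A. Classical Tools}

We collect here the known results used in Sections 3 to 5, in the form in which they are needed.

{\bf The isoperimetric inequality on a flat disc.} \emph{If $g_o$ is a flat metric on the closed disc $\Sigma$, then every smooth domain $\Omega\subset\Sigma$ of area $\mathcal{A}$ and perimeter $\ell$ satisfies $4\pi\mathcal{A}\leq\ell^2$. If equality holds for $\Omega=\Sigma$, then $(\Sigma,g_o)$ is a round planar disc.}

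Indeed, as $\Sigma$ is simply connected, it has an isometric immersion into the plane. By Stokes' Theorem, $\mathcal{A}$ is the sum of the signed areas of the images of the boundary curves. By Hurwitz's inequality, a closed plane curve of length $\ell_i$ has signed area at most $\ell_i^2/(4\pi)$, with equality only for a circle traversed once. In the case of equality for $\Sigma$, the immersion has degree one onto a round disc, and so it is an isometry onto it.

{\bf The isoperimetric inequality for the Gauss map} (cf. \cite{W}). \emph{If $\Omega\subset\Sigma$ is a smooth domain whose total curvature $G$ lies in $(0,4\pi)$, then}
$$G\left(4\pi-G\right)\leq\left(\oint_{\partial\Omega}\lVert d\nu(T)\rVert\,ds\right)^2.$$

To see this, consider the degree of $\nu|_\Omega$ as an integer valued function on the unit sphere. Its integral is $G$. By Stokes' Theorem, its total variation is at most the length of $\nu(\partial\Omega)$, counted with multiplicity. Let $G_i$ be the area of the set where the degree is at least $i$, and let $\varphi$ be the $4\pi$-periodic extension of $\sqrt{\zeta(4\pi-\zeta)}$. By the coarea formula and the isoperimetric inequality on the sphere, the total variation is at least $\sum_i\varphi(G_i)$. The function $\varphi$ is subadditive, being a concave increasing function of the distance to $4\pi{\bf Z}$ which vanishes at zero. Since
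$$G=\sum_{i\geq 1}G_i+\sum_{i\leq 0}\left(G_i-4\pi\right),$$
we have $\sum_i\varphi(G_i)\geq\varphi(G)$.

{\bf Pontryagin's principle} (\cite{C}, \cite{PBGM}). \emph{Let $O\subset{\bf R}^2$ be open and let $U\subset{\bf R}^2$. Let $f:O\times U\rightarrow{\bf R}^2$ and $f_o:O\times U\rightarrow{\bf R}$ be continuous, with continuous derivatives in the state $Y\in O$. Suppose that a bounded measurable control with values in $U$ minimizes $\int_\tau^Mf_o\,dt$ among the solutions of $Y'=f$ with $Y(\tau)$ given and $Y_2(M)\leq q_L$. Then there are $\lambda_o\geq 0$ and an absolutely continuous $\psi:[\tau,M]\rightarrow{\bf R}^2$, not both zero, such that $\mathcal{P}:=\lambda_of_o+\psi\cdot f$ satisfies
$$\psi'=-\partial_Y\mathcal{P}\,,\qquad\psi_1(M)=0\,,\qquad\psi_2(M)\geq 0\,.$$
For almost every $t$ the control minimizes $\mathcal{P}$ over $U$, and the minimum value is constant.}

In Proposition \ref{opt} this is applied with $Y=(x,q)$ and $f_o=a(h-c_o)^2+b(2hu-u^2)$. The multipliers used there are $\eta=-\psi_1-b\lambda_o$ and $\lambda=\psi_2$.

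\begin{thebibliography}{99}

\bibitem{B} C. Bandle, \emph{Isoperimetric Inequalities and Applications}, Pitman, Boston, 1980.

\bibitem{BR} D. H. Boal and M. Rao, Topology changes in fluid membranes, \emph{Phys. Rev. A} {\bf 46} (1992), 3037--3045.

\bibitem{C} F. Clarke, \emph{Functional Analysis, Calculus of Variations and Optimal Control}, Springer, London, 2013.

\bibitem{DPR} F. Da Lio, F. Palmurella and T. Rivi\`ere, A resolution of the Poisson problem for elastic plates, \emph{Arch. Ration. Mech. Anal.} {\bf 236} (2020), 1593--1676.

\bibitem{Ei} S. Eichmann, The Helfrich boundary value problem, \emph{Calc. Var. Partial Differential Equations} {\bf 58} (2019), 34.

\bibitem{Es} J. M. Espinar, The spherical cap conjecture for immersed disks, arXiv:2609.24766.

\bibitem{H2} W. Helfrich, The size of bilayer vesicles generated by sonication, \emph{Phys. Lett. A} {\bf 50} (1974), 115--116.

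\bibitem{Hu} A. Huber, On the isoperimetric inequality on surfaces of variable Gaussian curvature, \emph{Ann. of Math.} {\bf 60} (1954), 237--247.

\bibitem{KMP} R. Kupferman, C. Maor and D. Padilla-Garza, The Willmore energy and curvature concentration, arXiv:2511.18982.

\bibitem{MN} D. Maximo and I. Nunes, Constant mean curvature disks with circular boundary, arXiv:2609.28929.

\bibitem{O} H. Olbermann, Energy scaling law for a single disclination in a thin elastic sheet, \emph{Arch. Ration. Mech. Anal.} {\bf 224} (2017), 985--1019.

\bibitem{PP} B. Palmer and \'A. P\'ampano, Minimizing configurations for elastic surface energies with elastic boundaries, \emph{J. Nonlinear Sci.} {\bf 31} (2021), 23; arXiv:2010.16378.

\bibitem{PP2} B. Palmer and \'A. P\'ampano, The Euler-Helfrich functional, \emph{Calc. Var. Partial Differential Equations} {\bf 61} (2022), 79.

\bibitem{PBGM} L. S. Pontryagin, V. G. Boltyanskii, R. V. Gamkrelidze and E. F. Mishchenko, \emph{The Mathematical Theory of Optimal Processes}, Interscience, New York, 1962.

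\bibitem{S} R. Sch\"atzle, The Willmore boundary problem, \emph{Calc. Var. Partial Differential Equations} {\bf 37} (2010), 275--302.

\bibitem{T} G. Talenti, Elliptic equations and rearrangements, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} {\bf 3} (1976), 697--718.

\bibitem{TO} Z. C. Tu and Z. C. Ou-Yang, Lipid membranes with free edges, \emph{Phys. Rev. E} {\bf 68} (2003), 061915.

\bibitem{USTH} T. Umeda, Y. Suezaki, K. Takiguchi and H. Hotani, Theoretical analysis of opening-up vesicles with single and two holes, \emph{Phys. Rev. E} {\bf 71} (2005), 011913.

\bibitem{W} J. L. Weiner, A generalization of the isoperimetric inequality on the 2-sphere, \emph{Indiana Univ. Math. J.} {\bf 24} (1974), 243--248.

\end{thebibliography}

\end{document}
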